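# Proof of the effective linearization of nonlinear Schrödinger waves, and its noise threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For periodic waves governed by the nonlinear Schrödinger (NLS) equation, we derive an exact sum rule for the infinite-time average of the mode-coupling energy. For weakly and randomly perturbed plane waves, we prove that this average becomes relatively negligible at large amplitude $A$, so that the kurtosis tends to 2, if and only if the noise is not exponentially small in $A$. For noise-like Gaussian waves, focusing or defocusing, we prove that its relative size is at most $A^{-4}$, up to logarithms.

---

A linear wave made of many incoherent modes has Gaussian statistics, and so its mean squared intensity is twice the square of its mean intensity. A strongly nonlinear wave has no evident reason to share this property. Nevertheless, Leisman, Zhou, Banks, Kovačič, and Cai [1] observed it in simulations of two families of large waves obeying the NLS equation,

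$$i\psi_t=\psi_{xx}\pm2|\psi|^2\psi, \tag{1}$$

which is focusing (FNLS) for the upper sign and defocusing (DNLS) for the lower. Since the departure from this property measures the energy in the coupling among the modes, they concluded that the waves become effectively linear. For unstable plane waves, the same effect had been seen by Agafontsev and Zakharov [2]. Its present explanation [3,4] assumes that the wave turns into a soliton gas, which remains a conjecture [5].

In this letter, we prove effective linearization directly from the initial-value problem, on average over infinite time, with explicit rates and with no statistical assumption on the evolved wave. We also find the noise level below which it fails.

We consider waves of period $L$. An overbar denotes the spatial mean, an asterisk the complex conjugate, and $\|\cdot\|$ the $L^2$ norm over a period. The mean intensity $\rho=\overline{|\psi|^2}$ is conserved. The initial conditions are those of Ref. [1], with the first one generalized.

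**IC1** (FNLS): With $\gamma\in2\pi\mathbb Z/L$ and $N=\lfloor AL/\pi\rfloor$,

$$\psi(x,0)=Ae^{i\gamma x}\Big[1+a(x)+\sum_{|n|\le N}\varepsilon_ne^{2\pi inx/L}\Big].$$

The moduli and phases of the $\varepsilon_n$ are independent and uniform on $[0,\varepsilon]$ and $[0,2\pi]$, with $0<\varepsilon<1$. The function $a$ is any deterministic combination of the same modes. Reference [1] has $a=0$.

**IC2** (FNLS or DNLS): $\psi(x,0)=\sum_{|n|\le N'}c_ne^{2\pi inx/L}$, where $N'=\lfloor\sqrt2A^2L/\pi\rfloor$ and the $c_n$ are independent circular complex Gaussians of variance $A^2/(2N'+1)$.

The *effective dispersion relation* assigns the frequency $k^2\mp4\rho$ to the wavenumber $k$. Following Ref. [1], we multiply this shift by a trial parameter $\beta$, and split the right-hand side of Eq. (1) and the Hamiltonian $H$ into the parts

$$\mathcal L_\beta=\psi_{xx}\pm4\beta\rho\psi,\qquad \mathcal N_\beta=\pm2(|\psi|^2-2\beta\rho)\psi,$$

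$$H^q_\beta=\|\psi_x\|^2\mp2\beta L\rho^2,\qquad H^s_\beta=\mp L\big(\overline{|\psi|^4}-2\beta\rho^2\big).$$

Let $\langle\cdot\rangle$ denote the average over $0\le t\le T$ as $T\to\infty$, and put

$$W=\overline{|\psi|^4}-2\rho^2,\qquad \kappa=2+\langle W\rangle/\rho^2 .$$

Thus $H_1^s=\mp LW$ is the coupling energy and $\kappa$ is the kurtosis. We will show that $\langle W\rangle$ exists for every smooth periodic wave. Bounds on ratios of other averages refer to their upper limits as $T\to\infty$. Expanding the squares shows that the value of $\beta$ minimizing the average of $\|\mathcal N_\beta\|^2$, or of $(H_\beta^s)^2$, tends to $\kappa/2$.

Our main results are the following.

**Theorem 1.** *For IC1, let $\ell=AL\ge2$ and*

$$r=\|a\|_\infty+\varepsilon\sqrt{\ell\log\ell}+\frac{\log(\ell/\varepsilon)}{\ell}.$$

*There are absolute constants $r_0,c,C>0$ with these properties.*

*(a) If $r\le r_0$, then $|\kappa-2|\le C\sqrt r$ with probability at least $1-C/\ell$.*

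*(b) Fix $\theta>0$. If $a=0$, $\varepsilon\le e^{-\theta\ell}$, and $\ell$ is sufficiently large, then every realization has $\kappa\le2-c\min(\theta,1)$.*

Hence, if $a=0$ and $\varepsilon\sqrt{\ell\log\ell}\to0$, the kurtosis tends to 2 in probability *if and only if* $\log(1/\varepsilon)=o(\ell)$. In this regime, for fixed $L$ and $\gamma$, we have $H=-LA^4[1+o(1)]$. Part (a) then gives $\langle H_1^s\rangle/\langle H_1^q\rangle=O(\sqrt r)$, and the optimal $\beta$ tends to 1. In case (b), both this ratio and $\langle|H_1^s|\rangle/\langle|H_1^q|\rangle$ stay away from zero.

**Theorem 2.** *For IC2 with either sign, fixed $L$, and large $A$, the following hold with probability at least $1-1/A$ and with $C=C(L)$:*

$$|\kappa-2|\le\frac{C\log^9A}{A^2},\qquad \frac{|\langle H_1^s\rangle|}{\langle H_1^q\rangle}\le\frac{C\log^9A}{A^4}, \tag{2}$$

$$\frac{\langle|H_1^s|\rangle}{\langle|H_1^q|\rangle}+\frac{\langle\|\mathcal N_1\|^2\rangle}{\langle\|\mathcal L_1\|^2\rangle}\le\frac{C}{A^2}. \tag{3}$$

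Both theorems follow from one identity, Eq. (9) below, which expresses $\langle W\rangle$ through a Dirichlet integral in the spectral plane. We derive it first, then treat IC2, and finally IC1.

We work with $u=\psi^*$, write $u_0$ for its initial value and $\ell$ for its period, and let $\sigma=\pm1$ be the sign in Eq. (1). That equation is the compatibility condition of $\varphi_x=U\varphi$ and $\varphi_t=V\varphi$, where [6,7]

$$U=\begin{pmatrix}-i\lambda&u\\-\sigma u^*&i\lambda\end{pmatrix},\qquad V=\begin{pmatrix}-2i\lambda^2+i\sigma|u|^2&2\lambda u+iu_x\\ \sigma(iu_x^*-2\lambda u^*)&2i\lambda^2-i\sigma|u|^2\end{pmatrix},$$

and $\lambda=\xi+i\eta$. We write $\sigma_3=\operatorname{diag}(1,-1)$. We use a standard consequence of the conservation laws: smooth periodic solutions are global, and each $x$-derivative of $u$ is bounded uniformly in time.

Let $M(\lambda,t)$ be the monodromy matrix of $\varphi_x=U\varphi$. Its determinant is 1 and its trace is conserved. Off the discrete set $Z$ where $\operatorname{tr}M=\pm2$, it has distinct eigenvalues $z$ and $1/z$. To each belongs a Bloch solution of both equations, with $\varphi(x+\ell,t)=z\varphi(x,t)$. We define its growth rates in space and time,

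$$g=\frac1\ell\log|z|,\qquad h=\lim_{T\to\infty}\frac1T\log|\varphi(0,T)|.$$

For now, we take this limit and $\langle W\rangle$ along a subsequence of any given sequence of times. To see that this is possible, note that $\partial_t\log|\varphi|=\operatorname{Re}(e^\dagger Ve)$, where $e$ is a unit eigenvector of $M(\lambda,t)$. Locally off $Z$, this expression is bounded and equicontinuous in $\lambda$, uniformly in $t$. The Arzelà–Ascoli theorem therefore gives locally uniform convergence.

The two Bloch solutions have a constant Wronskian, and the angle between them stays away from zero because $M$ is bounded in time. Hence $h$, like $g$, changes sign under $z\to1/z$. Both $h$ and $-h$ are thus limits of subharmonic functions, so $h$ is harmonic.

We regard $g$ and $h$ as two-valued harmonic functions of $\lambda$ that change sign together. Expressions quadratic in them are single-valued. Near $\lambda_0\in Z$ they are bounded, so they extend harmonically in $\sqrt{\lambda-\lambda_0}$. Their moduli are therefore continuous and their gradients are $O(|\lambda-\lambda_0|^{-1/2})$. In particular, $Z$ contributes no boundary terms when we integrate by parts.

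Put $G=|g|$, and let $\Sigma=\{G=0\}$ be the spectrum. The spectral problem is a perturbation of norm $\|u_0\|_\infty$ of a self-adjoint one, so $|\eta|\le\|u_0\|_\infty$ on $\Sigma$. For DNLS, $\Sigma\subset\mathbb R$. For FNLS, the Hermitian part of $U$ is $\eta\sigma_3$, so $G\le|\eta|$ and $\mathbb R\subset\Sigma$. The symmetry $\varphi\to(\varphi_2^*,-\sigma\varphi_1^*)$ maps $(\lambda,z)$ to $(\lambda^*,z^*)$ and preserves $g$ and $h$. Consequently,

$$g=h=0\quad\text{on }\Sigma\cap\mathbb R. \tag{4}$$

We next construct an approximation to $h$ from the initial wave alone. Let

$$\mathcal S_b=\{|\eta|\le b\},\qquad \mathcal R_b=\{|\xi|\le b,\ |\eta|\le1+b\}.$$

Suppose that $\Sigma\subset\mathcal C_b$, where $\mathcal C_b$ is either the *strip* $\mathcal S_b$ or, with $b$ small, the *cross* $\mathcal S_b\cup\mathcal R_b$. Above $\mathcal C_b$, the quasimomentum $p=i\ell^{-1}\log z$, with $|z|>1$, is analytic and has $\operatorname{Im}p=G$. We use the branch with $p-\lambda\to0$ at infinity, which is constructed in Lemma 1.

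Choose a smooth even function $m(\eta)$ that equals $|\eta|$ for $|\eta|\ge3b$ and lies in $[2b,3b]$ otherwise. For the cross, choose a cutoff $\chi$, even in $\eta$, equal to 0 on $\mathcal R_{2b}$ and to 1 off $\mathcal R_{3b}$. For the strip, let $\chi=1$. Both functions vary on the scale $b$. With $v_0=4\operatorname{Re}p(i+3ib)$, define

$$v=v_0+\chi\,[4\operatorname{Re}p(\xi+im)-v_0],\qquad \Gamma=\chi\,\frac{\eta}{m}\,G(\xi+im),\qquad \phi=h-vg.$$

**Lemma 1.** *As $\lambda\to\infty$, $\phi=O(|\lambda|^{-2})$. For $\eta\ge3b$, on the sheet $g>0$,*

$$h=2\operatorname{Im}\lambda^2+O(|\lambda|^{-1}),\qquad \phi=\tfrac14\langle W\rangle\operatorname{Im}\lambda^{-2}+O(|\lambda|^{-3}). \tag{5}$$

*The constants in this lemma may depend on the wave and on $b$.*

*Proof.* We use the standard formal diagonalization [7]. The Riccati equation $\mu_x=-\sigma u^*+2i\lambda\mu-u\mu^2$ for $\varphi_2/\varphi_1$ has the formal solution

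$$\mu=\frac{\sigma u^*}{2i\lambda}+\frac{\sigma u_x^*}{(2i\lambda)^2}+\frac{\sigma u^*_{xx}+|u|^2u^*}{(2i\lambda)^3}+\cdots .$$

In the basis formed by $(1,\mu)$ and its image under the symmetry, $U$ becomes diagonal, with first entry $-i\lambda+u\mu$. Compatibility forces $V$ to become diagonal as well, with first entry $V_{11}+V_{12}\mu$. A further periodic diagonal change of basis replaces these entries by their spatial means.

Truncating at a high order gives an actual periodic change of basis $I+O(|\lambda|^{-1})$. After it, uniformly in $x$ and $t$,

$$\tilde U=-iP\sigma_3+O(|\lambda|^{-4}),\qquad \tilde V=-iq\sigma_3+O(|\lambda|^{-3}). \tag{6}$$

Here, with $j=\operatorname{Im}\overline{u^*u_x}$,

$$P=\lambda+\frac{\sigma\rho}{2\lambda}-\frac{\sigma j}{4\lambda^2}+\frac{\sigma\overline{|u_x|^2}-\overline{|u|^4}}{8\lambda^3},\qquad q=2\lambda^2-\frac{\sigma j}{\lambda}+\frac{2\sigma\overline{|u_x|^2}-\overline{|u|^4}}{4\lambda^2}.$$

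The function $P$ is conserved, and

$$q=2P^2-2\sigma\rho+\frac{W(t)}{4\lambda^2}+O(|\lambda|^{-3}). \tag{7}$$

For $\eta>b$ and large $|\lambda|$, we have $\operatorname{Im}P\ge\eta/2$. The ratio $\tilde\mu=\tilde\varphi_2/\tilde\varphi_1$ obeys $\tilde\mu_x=2iP\tilde\mu+O(|\lambda|^{-4})(1+|\tilde\mu|^2)$. The period map therefore sends a disc $|\tilde\mu|\le C|\lambda|^{-4}$ into itself, and its fixed point is the Bloch solution with $|z|>1$. Equation (6) gives $p=P+O(|\lambda|^{-4})$ and $h=\operatorname{Im}\langle q\rangle+O(|\lambda|^{-3})$. Since $vg=\operatorname{Im}2p^2$ for $\eta\ge3b$, Eq. (5) follows from Eq. (7). The region $\eta\le-3b$ follows by symmetry.

For $|\eta|\le3b$, we have $v=4\operatorname{Re}P+O(|\lambda|^{-2})$, so

$$\operatorname{Im}(q-vP)=(4\operatorname{Re}P-v)\operatorname{Im}P+O(|\lambda|^{-2})=O(|\lambda|^{-2}).$$

The Hermitian part of $\tilde V-v\tilde U$ is thus $O(|\lambda|^{-2})$. It bounds the modulus of the growth rate of $\varphi$ along the line $x=-vt$, and this rate is $h-vg=\phi$. ∎

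If two sequences of times give the rates $h$ and $h'$, then $|h-h'|=|\phi-\phi'|$ is subharmonic in the plane and tends to zero at infinity. Hence $h=h'$, and Eq. (5) shows that the full limit $\langle W\rangle$ exists.

With $\nabla$ and $\Delta$ acting on $(\xi,\eta)$, define

$$S=2\nabla v\cdot\nabla G+G\Delta v,\qquad Y=G^2\nabla v-\tfrac43(\partial_\eta,-\partial_\xi)\Gamma^3. \tag{8}$$

By the Cauchy–Riemann equations, both vanish outside $\mathcal C_{3b}$. Unmarked integrals below are over the $\lambda$-plane.

**Lemma 2 (sum rule).** *If $Y\in L^1$ and $S\in L^2$, then*

$$2\pi\langle W\rangle=\int\nabla v\cdot Y-\int|\nabla\phi|^2, \tag{9}$$

$$\int|\nabla\phi|^2\le\int|\phi|\,|S|<\infty. \tag{10}$$

*Proof.* Since $g$ and $h$ are harmonic, $|\Delta\phi|=|S|$ almost everywhere, and

$$g\Delta\phi=-\nabla\cdot(G^2\nabla v)=-\nabla\cdot Y.$$

Let $\zeta_R=\zeta(|\lambda|/R)$, where $\zeta$ is a cutoff equal to 1 near 0. Writing $h=\phi+vg$ gives

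$$\int\zeta_Rh\Delta\phi=\int\zeta_R\phi\Delta\phi+\int\nabla(\zeta_Rv)\cdot Y.$$

The first term on the right equals $\frac12\int\phi^2\Delta\zeta_R-\int\zeta_R|\nabla\phi|^2$. Since $\phi\in L^2$ by Lemma 1, it tends to $-\int|\nabla\phi|^2$, and Eq. (10) follows. The second term tends to $\int\nabla v\cdot Y$, because $\nabla v$ and $v\nabla\zeta_R$ are bounded.

The left side equals $\int\phi\,(2\nabla\zeta_R\cdot\nabla h+h\Delta\zeta_R)$. Rescale $\lambda$ by $R$. On the resulting fixed annulus, $R^2\phi$ and $R^{-2}h$ are bounded, the latter because $V=O(|\lambda|^2)$. The gradient of $R^{-2}h$ is bounded in $L^2$, because $\Delta h^2=2|\nabla h|^2$. Thin neighborhoods of the real axis therefore contribute arbitrarily little.

Away from that axis we may use Eq. (5). In polar coordinates $(\varrho,\vartheta)$, the limit is thus computed with $h=2\varrho^2\sin2\vartheta$ and $\phi=-\frac14\langle W\rangle\varrho^{-2}\sin2\vartheta$. It equals

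$$\int_0^{2\pi}(h\phi_\varrho-\phi h_\varrho)\,\varrho\,d\vartheta=2\pi\langle W\rangle.\qquad∎$$

We now bound the terms of the sum rule, with constants independent of the wave. Let $\Xi\ge b$, $\omega=\min(1,\Xi^2/\xi^2)$, and $d=\big|1-|\eta|\big|+b$.

**Lemma 3.** *Assume that $\Sigma\subset\mathcal C_b$, that*

$$\big|G-|\eta|\big|\le Cb\,\omega\quad\text{on }\mathcal S_{6b}, \tag{11}$$

*and, for the cross, that*

$$G\le Cb/\sqrt d\quad\text{on }\mathcal R_{6b}. \tag{12}$$

*Put $\mathcal B=b^3\Xi$ for the strip and $\mathcal B=b^3\Xi+b$ for the cross. Then Lemma 2 applies, and $\int|\nabla v||Y|+b^2\int S^2\le C\mathcal B$. If, in addition,*

$$\int_{\mathcal C_{3b}}\phi^2\le Cb^2\int|\nabla\phi|^2, \tag{13}$$

*then $|\langle W\rangle|\le C\mathcal B$.*

*Proof.* Consider first $\mathcal S_{3b}$, omitting $\mathcal R_{3b}$ for the cross. Interior estimates for the harmonic function $G-\eta$ give $|p'-1|+b|p''|\le C\omega$ at $\xi+im$. Hence

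$$|\nabla(v-4\xi)|+b|\Delta v|+|\nabla(\Gamma-\eta)|+b^{-1}|\Gamma-\eta|\le C\omega.$$

With $F=G-|\eta|$, this gives $|Y|\le Cb^2\omega$ and $|S|\le C(|\nabla F|+\omega)$.

Let $\zeta$ be a cutoff for a square of side $b$. Since $G$ and $|\eta|$ are continuous and subharmonic,

$$\int\zeta|\nabla F|^2\le\frac12\int F^2|\Delta\zeta|+\sup_{\operatorname{supp}\zeta}|F|\int(G+|\eta|)\Delta\zeta\le Cb^2\omega.$$

Summing over squares, and using $\int\omega\,d\xi=4\Xi$, gives the contribution $Cb^3\Xi$.

In $\mathcal R_{3b}\setminus\mathcal R_{2b}$, Harnack's estimates and Eq. (12) give $|p'|+b|p''|\le C/\sqrt d$ at $\xi+im$. Integrating from $i+3ib$ gives $|v-v_0|\le C\sqrt d$. Therefore, throughout $\mathcal R_{3b}$,

$$|\nabla v|+b|\Delta v|\le C\sqrt d/b,\qquad |\Gamma|+b|\nabla\Gamma|\le Cb/\sqrt d,$$

and so $|\nabla v||Y|\le C$. On a square of side $b$, the identity $\Delta g^2=2|\nabla g|^2$ gives $\int|\nabla G|^2\le Cb^2/d$, and hence $\int S^2\le C$. There are $O(1/b)$ squares, which gives the contribution $Cb$.

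Finally, Eqs. (10) and (13) imply $\int|\nabla\phi|^2\le Cb^2\int S^2$. Equation (9) completes the proof. ∎

Two tools will serve to check these hypotheses. The first controls large $\xi$ in Eq. (11).

**Lemma 4.** *Suppose that $u_0$ has wavenumbers in $[-\Omega,\Omega]$ and $\|u_0\|_\infty\le\Omega$. For $|\xi|\ge C\Omega$ and $|\eta|\le\Omega$,*

$$\big|G-|\eta|\big|\le C\delta,\qquad \delta=\|u_0\|_\infty^2\,\Omega/\xi^2.$$

*Proof.* Let $U_1$ be the off-diagonal part of $U$, and put $\Theta=(\partial_x+2i\lambda\sigma_3)^{-1}U_1$. A Neumann series and Bernstein's inequality give

$$\Theta=\frac{\sigma_3U_1}{2i\lambda}+O\big(\|u_0\|_\infty\Omega/\xi^2\big).$$

The change of basis $I+\Theta$ turns $U$ into $-i\lambda\sigma_3+U_1\Theta-(I+\Theta)^{-1}\Theta U_1\Theta$. This is an imaginary diagonal matrix plus $\eta\sigma_3+O(\delta)$, so $G\le|\eta|+C\delta$. For $\eta>C\delta$, the inequality $\partial_x(|\varphi_1|^2-|\varphi_2|^2)\ge2(\eta-C\delta)|\varphi|^2$ gives $G\ge\eta-C\delta$. Negative $\eta$ follows by symmetry. ∎

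The second tool, used for Eq. (13), is a capacitary Poincaré inequality [8]. Let $\nu$ be a probability measure on a disc $D$ of radius $R$ whose *energy*

$$\iint\log\frac{2R}{|\lambda-\lambda'|}\,d\nu\,d\nu$$

is bounded by a constant. Then every continuous $F\in H^1(D)$ satisfies

$$\|F\|_{L^2(D)}\le CR\Big(\|\nabla F\|_{L^2(D)}+\Big|\int F\,d\nu\Big|\Big). \tag{14}$$

Indeed, for $R=1$ the energy controls the $H^{-1}$ norm of $\nu$, so $\int F\,d\nu$ differs from the mean of $F$ by at most $C\|\nabla F\|_{L^2(D)}$.

We always take $F=|\phi|$. For FNLS, $\phi$ vanishes on the real axis by Eq. (4). Taking $\nu$ uniform on real segments proves the part of Eq. (13) that concerns $\mathcal S_{3b}$.

*Proof of Theorem 2.* Here $\ell=L$, and the variance of $c_n$ is of order 1. Gaussian tail bounds, Bernstein's inequality, and a union bound show that, with the stated probability, $\rho\asymp A^2$, $\|\partial_xu_0\|^2\asymp A^6$, and

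$$\Big\|\sum_{n\in I}c_ne^{2\pi inx/L}\Big\|_\infty\le C\sqrt{|I|\log A} \tag{15}$$

for every interval of integers $I\subset[-N',N']$. We claim that, for $b=C_0\log^3A$ with $C_0$ large,

$$\big|G-|\eta|\big|\le b\quad\text{for all }\lambda. \tag{16}$$

Expand a Bloch solution as $\sum_y\hat\varphi(y)e^{iyx}$, where $y$ runs over a complex translate of $2\pi\mathbb Z/L$ with $|\operatorname{Im}y|=G$. Then

$$i(y+\lambda)\hat\varphi_1=\widehat{u_0\varphi_2},\qquad i(y-\lambda)\hat\varphi_2=-\sigma\widehat{u_0^*\varphi_1}.$$

If Eq. (16) fails, then $|y\pm\lambda|\ge b$ for all $y$. A nonzero solution then requires the operator $|y+\lambda|^{-1/2}u_0|y-\lambda|^{-1/2}$ to have norm at least 1.

Split this operator into dyadic blocks $|y+\lambda|\sim J_1$, $|y-\lambda|\sim J_2$, with $J_1,J_2\ge b$. Only an interval of $O(J_1+J_2)$ coefficients of $u_0$ acts in a block. By Eq. (15), the norm is at most

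$$C\sum_{J_1,J_2}\Big[\frac{\min(J_1+J_2,A^2)\log A}{J_1J_2}\Big]^{1/2}\le\frac{C\log^{3/2}A}{\sqrt b}<1.$$

This proves Eq. (16). Thus $\Sigma\subset\mathcal S_b$, and Lemma 4 gives Eq. (11) with $\Xi=CA^2$.

It remains to check Eq. (13) for DNLS. The positive measure $\Delta G$ is supported on $\Sigma\subset\mathbb R$, where $\phi=0$. Take a disc centered on the real axis, of radius $R=C_1b$. Testing against a cutoff and using Eq. (16) shows that its mass is at least $cR-Cb\ge cR/2$ if $C_1$ is large. By Jensen's formula, the integral of $\log(2R/|\lambda-\lambda'|)$ against $\Delta G$ over this disc is at most $CR$ for every $\lambda$ in it. The normalized measure therefore has bounded energy, and summing Eq. (14) over such discs gives Eq. (13).

Lemma 3 now yields $|\langle W\rangle|\le CA^2\log^9A$ for both signs. By Eq. (15), the initial quartic energy is $O(A^4\log A)$, so $H\asymp A^6$. This proves Eq. (2). Moreover, $\langle|W|\rangle\le\langle W\rangle+4\rho^2\le CA^4$, which bounds the first ratio in Eq. (3).

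For the second ratio, conservation of $H$ and the inequality $\|\psi\|_\infty^2\le\rho+2\|\psi\|\|\psi_x\|$ give $\|\psi_x\|\le CA^3$ and $\|\psi\|^2_\infty\le CA^4$ at all times. Hence

$$\langle\|\mathcal N_1\|^2\rangle\le CA^4\big\langle\overline{|\psi|^4}\big\rangle+CA^6\le CA^8.$$

Finally, $\|\mathcal L_1\|\|\psi\|\ge\|\psi_x\|^2-CA^4$ and $\langle\|\psi_x\|^2\rangle\asymp A^6$, so $\langle\|\mathcal L_1\|^2\rangle\ge cA^{10}$. ∎

We turn to Theorem 1. The spectrum now has an arm of length one along the imaginary axis, on which $\phi$ need not vanish. We will show that the noise creates many branch points along this arm. Since $\phi$ changes sign around each, they hold it near zero, as the wires of a Faraday cage hold a potential.

A Galilean transformation and a rescaling, neither of which changes $\kappa$, reduce IC1 to $u_0=1+w$ with period $\ell=AL$. The noise occupies exactly the wavenumbers in $[-2,2]$. After multiplying $r$ by an absolute constant, Hoeffding's and Bernstein's inequalities show that the event

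$$\|w\|_\infty\le r,\qquad |\varepsilon_n|\ge\varepsilon\ell^{-2}\ \text{ for all }n \tag{17}$$

has probability at least $1-C/\ell$. We work on this event and set $b=K\sqrt r$, where $K$ is a large constant.

Let $U_0$ be $U$ at $u=1$, and put $k^2=\lambda^2+1$ and $G_0=|\operatorname{Im}k|$. Expand a Bloch solution as before. Since $|U-U_0|\le r$, one of its wavenumbers $y$ satisfies $|(iy-U_0)^{-1}|\ge1/r$. Because $U_0^2=-k^2$, this gives

$$|y^2-k^2|\le r(|y|+|\lambda|+1),$$

and therefore

$$|G-G_0|\le\min_\pm|y\pm k|\le C\min\Big(\sqrt r,\ \frac{r(1+|\lambda|)}{|k|}\Big). \tag{18}$$

On $\Sigma$, $y$ is real, so $|\xi\eta|\le Cr(1+|\lambda|)$. Also $|\eta|\le1+r$ there. Thus $\Sigma$ lies in the cross $\mathcal C_b$ if $K$ is large.

Equation (18) implies Eq. (12). The bound $G\le|\eta|$ and Lemma 4 give Eq. (11) with $\Xi=b^{-1/2}$. Lemma 3 therefore applies with $\mathcal B\le2b$, and

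$$2\pi\langle W\rangle=-\int|\nabla\phi|^2+O(b). \tag{19}$$

So far we have used only $\|w\|_\infty\le r$. Part (a) will follow once we prove Eq. (13) on $\mathcal R_{3b}$.

Fix $\eta_0\in[10b,1-10b]$. Let $D$ be the disc of radius $b$ about $i\eta_0$, and $4D$ and $20D$ its concentric dilates. Put

$$k_0=\sqrt{1-\eta_0^2},\qquad \alpha=\ell b\eta_0/k_0,\qquad B=e^\alpha,\qquad f=\operatorname{tr}M-2,$$

with $M$ taken at $t=0$. Then $\alpha\ge K^2\ell r\ge K^2\log(\ell/\varepsilon)$, so $B$ exceeds $\ell/\varepsilon$, $b^{-2}$, and $1/k_0$. On $4D$, we have $|k|\asymp|\operatorname{Re}k|\asymp k_0$ and $G_0=|\xi\eta/\operatorname{Re}k|$. Hence

$$\ell G_0\asymp\alpha|\xi|/b,\qquad \ell|G-G_0|\le C\alpha/K^2. \tag{20}$$

The matrix $U_0$ can be diagonalized there with condition number $O(1/k_0)$. By Gronwall's inequality, all transfer matrices within one period are then bounded by $B^C$. By Duhamel's formula, so are the derivatives of $M$ up to third order in $\lambda$ and in the noise coordinates $s\in\{\operatorname{Re}\varepsilon_n,\operatorname{Im}\varepsilon_n\}$. These bounds hold on the convex set $\lambda\in4D$, $\|w\|_\infty\le r$, with $C$ independent of $K$.

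**Lemma 5.** *If $K$ is large, $f$ has at least $c\alpha$ zeros in $D$, counted with multiplicity.*

*Proof.* Otherwise, there is a sequence of examples with $K\to\infty$ and $o(\alpha)$ zeros. The subharmonic functions $\Psi(\lambda')=\alpha^{-1}\log|f(i\eta_0+b\lambda')|$ are uniformly bounded above on the unit disc. Since $f=z+1/z-2$, Eq. (20) gives

$$c|\operatorname{Re}\lambda'|-o(1)\le\Psi\le C|\operatorname{Re}\lambda'|+o(1)$$

off the imaginary axis. By compactness of subharmonic functions, a subsequence converges in $L^1_{\rm loc}$. The mass of $\Delta\Psi$ is $2\pi/\alpha$ times the number of zeros, so the limit is harmonic. But a harmonic function comparable to $|\operatorname{Re}\lambda'|$ violates the minimum principle. ∎

**Lemma 6.** *If $K$ is large, then outside a subset of the event (17) of probability at most $\ell^{-2}$, every zero of $f$ in $D$ satisfies $|f_\lambda|\ge B^{-C}$.*

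*Proof.* We first show that the noise can move $M$ in every direction. Precisely, for $\lambda\in D$ and every traceless matrix $X$,

$$|X|\le B^C\Big(\max_s\big|\operatorname{tr}(XM^{-1}\partial_sM)\big|+|MXM^{-1}-X|\Big). \tag{21}$$

Let $\Phi(x)$ be the fundamental matrix with $\Phi(0)=I$, and let $Q=\Phi X\Phi^{-1}$. Then $Q_x=[U,Q]$, and

$$\operatorname{tr}(XM^{-1}\partial_sM)=\int_0^\ell(Q_{21}\partial_su_0-Q_{12}\partial_su_0^*)\,dx.$$

The maximum in Eq. (21) therefore controls $\Pi Q_{12}$ and $\Pi Q_{21}$, where $\Pi$ projects onto the wavenumbers in $[-2,2]$.

Put $X'=MXM^{-1}-X$. The function $\tilde Q=Q-xX'/\ell$ is periodic and satisfies

$$\tilde Q_x-[U_0,\tilde Q]=E,\qquad \|E\|\le C\big(r\|\tilde Q\|+\sqrt\ell\,|X'|\big).$$

On traceless matrices, the symbol of the left side has determinant $iy(4k^2-y^2)$. In $D$ we have $\operatorname{Re}k^2\le1-b^2$, so the inverse symbol is $O(b^{-2})$ for real $|y|>2$. The entry

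$$\partial_x\tilde Q_{12}+2i\lambda\tilde Q_{12}+2\tilde Q_{11}=E_{12}$$

controls $\Pi\tilde Q_{11}$. Together, these give

$$\|\tilde Q\|\le C\big(\|\Pi\tilde Q_{12}\|+\|\Pi\tilde Q_{21}\|+b^{-2}\|E\|\big).$$

Since $r/b^2=K^{-2}$, the term $r\|\tilde Q\|$ can be absorbed. As $|X|\le B^C\|Q\|$, Eq. (21) follows.

On the event (17), the planar density of each $\varepsilon_n$ is at most $B^2$. It thus suffices, up to factors $B^C$, to estimate Lebesgue measure in at most three coordinates with the others fixed.

We next exclude points of $D$ where $|M-I|\le\tau$, with $\tau=B^{-C_2}$ and $C_2$ large. If such a point exists, then $|M-I|\le B^C\tau$ at a point of a fixed $\tau$-net of $D$, which has $O(\tau^{-2})$ elements. There the last term of Eq. (21) can be absorbed. By the Cauchy–Binet formula, the differential of $M$ in some three noise coordinates then has least singular value at least $B^{-C}$.

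Fix the net point, the triple, and the remaining coordinates. Divide the range of the triple into cubes of side $B^{-C'}$, with $C'$ large but independent of $C_2$. By Taylor's formula, the offending set has diameter at most $B^C\tau$ in each cube, so its total volume is at most $B^C\tau^3$. Summing over triples and net points gives a probability at most $B^C\tau$. We fix $C_2$ so that this is at most $B^{-3}$.

Now consider a zero of $f$ with $|M-I|>\tau$. The matrix $X=M-I$ is traceless and commutes with $M$, and $\operatorname{tr}(XM^{-1}\partial_sM)=f_s$. Equation (21) gives $|f_s|\ge1/\Lambda$ for some $s$. Here $\Lambda$ is a fixed power of $B$, chosen so that it also bounds the derivatives of $f$ up to third order.

Fix all the other coordinates. For $\delta\le c\Lambda^{-2}$, call a point $(\lambda,s)$ *bad* if

$$f=0,\qquad |f_\lambda|\le\delta^2,\qquad |f_s|\ge1/\Lambda.$$

Divide $D$ into squares of side $\delta$, and the range of $s$ into intervals of length $c\Lambda^{-2}$. Within one cell, $f_s$ varies by less than $1/\Lambda$. For two bad points in a cell, the trapezoidal rule for the increment of $f$ gives

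$$\frac{|s_1-s_2|}{2\Lambda}\le2\delta^3+C\Lambda\big(\delta^3+|s_1-s_2|^3\big).$$

Hence $|s_1-s_2|\le C\Lambda^2\delta^3$. There are $O(\Lambda^2\delta^{-2})$ cells, so the bad values of $s$ have measure at most $C\Lambda^4\delta$. Taking $\delta$ to be a sufficiently large negative power of $B$, and summing over the coordinates, again gives a probability at most $B^{-3}$. Finally, $2B^{-3}\le\ell^{-2}$. ∎

*Proof of Theorem 1(a).* Fix $K$ as in the last two lemmas, and then take $r_0$ small. Let $\eta_0$ run over a grid of spacing $b$. With probability at least $1-C/\ell$, both lemmas hold for all the resulting discs.

In one such disc, $f$ has $n_0\ge c\alpha$ simple zeros $\lambda_j$. By Lemma 6 and the derivative bounds, there is a radius $\delta=B^{-C}$ such that $\lambda_j$ is the only point of $Z$ within $2\delta$ of $\lambda_j$. Jensen's formula for $f(\lambda)/(\lambda-\lambda_j)$ gives

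$$\sum_{i\ne j}\log\frac{3b}{|\lambda_i-\lambda_j|}\le\log\frac{\sup_{4D}|f|}{3b\,|f_\lambda(\lambda_j)|}\le C\alpha.$$

Let $\nu$ be normalized area on the union of the discs $D_j=\{|\lambda-\lambda_j|<\delta\}$. Its energy in $20D$ is at most $C+C\alpha/n_0\le C$.

A circuit around $\lambda_j$ exchanges $z$ and $1/z$, and so reverses the sign of $\phi$. Wirtinger's inequality for antiperiodic functions gives

$$\int_{D_j}\phi^2\le4\delta^2\int_{D_j}|\nabla\phi|^2.$$

Hence $\int|\phi|\,d\nu\le C\|\nabla\phi\|_{L^2(20D)}$, and Eq. (14) yields $\int_{20D}\phi^2\le Cb^2\int_{20D}|\nabla\phi|^2$.

The discs $20D$ and their mirror images cover $\mathcal R_{3b}$ with bounded overlap. This proves Eq. (13), so Lemma 3 gives $|\langle W\rangle|\le Cb$. Since $\rho=1+O(r)$, part (a) follows. ∎

*Proof of Theorem 1(b).* Consider any sequence of realizations with $\ell\to\infty$. Now $\|w\|_\infty\le\ell e^{-\theta\ell}$, so Eq. (19) holds with $b=K/\sqrt\ell$. We must bound its Dirichlet integral from below.

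Let $D$ now be the disc $|\lambda-i/2|<1/4$, on which we take $\operatorname{Re}k>0$. At points of $Z$, we have $y\in\pi\mathbb Z/\ell$. By Eq. (18), with $\|w\|_\infty$ in place of $r$, the set $Z\cap D$ lies in $O(\ell)$ discs of radius $\delta=e^{-\theta\ell/2}$. Their centers solve $k\ell\in\pi\mathbb Z$ and have spacing of order $1/\ell$.

The same holds for every perturbation $sw$ with $0\le s\le1$. Outside the small discs, the eigenvalue $z=e^{-ik\ell}$ at $s=0$ therefore continues to a single-valued eigenvalue at $s=1$. On this sheet, $g$ and $h$ are single-valued. Away from the imaginary axis, $g$ cannot vanish during the deformation, so $g\to\operatorname{Im}k$ there.

Put $v_1=4\operatorname{Re}p(2i)$. Since $G\to G_0$ uniformly, $v-v_1\to4\operatorname{sgn}(\xi)\operatorname{Re}k$ in $D$ off the axis. Thus

$$(v-v_1)g\to4|\xi|\eta.$$

The gradients converge in $L^2$. Indeed, they converge locally uniformly off the axis, and they are bounded for $|\xi|\ge3b$ by Harnack's estimate. Their squared integral over $|\xi|\le3b$ is $O(b)$ by the estimates in the proof of Lemma 3.

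Fix a smooth $\zeta\ge0$ supported in $D$, with $\zeta(i/2)>0$. Form $\zeta_\ell$ by multiplying it, around each center, by a cutoff that rises logarithmically from 0 at radius $\delta$ to 1 at radius $\ell^{-2}$. Each cutoff has Dirichlet integral $O(1/(\theta\ell))$. Hence $\int|\nabla\zeta_\ell|^2\le C(1+1/\theta)$, and $\nabla\zeta_\ell\to\nabla\zeta$ weakly. Because $h-v_1g$ is harmonic on the support of $\zeta_\ell$,

$$\int\nabla\phi\cdot\nabla\zeta_\ell=-\int\nabla[(v-v_1)g]\cdot\nabla\zeta_\ell\ \longrightarrow\ 8\int\eta\,\zeta(i\eta)\,d\eta>0.$$

The Cauchy–Schwarz inequality gives $\liminf\int|\nabla\phi|^2\ge c\min(\theta,1)$. Equation (19) completes the proof. ∎

The value $\kappa=2$ for modulational instability was found numerically in Ref. [2] and reproduced by a gas of bound-state solitons in Ref. [3]. Congy *et al.* [4] calculated it from the density of states of that gas, and Koch, Caux, and Bastianello [9] treated the problem by generalized hydrodynamics. Congy and El [5] recently extended the soliton-gas calculation to the full intensity distribution, under their resolution conjecture. Theorem 1 needs no such hypothesis, and part (b) shows that weak noise and a long period do not alone suffice. Its threshold agrees with the theory of El and Tovbis [10], in which condensates arise from subexponential spectral scaling. Part (b) is consistent with the recurrence that Grinevich and Santini [11] described for finitely many unstable modes.

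Closest to IC2 is the preprint of Deya [12], which constructs a white-noise-preserving flow for the renormalized DNLS as a limit of Galerkin truncations. Theorem 2 instead concerns the untruncated equation, with either sign, over infinite time.

Several ingredients of our proofs are borrowed. The rates $g$ and $h$ are the imaginary parts of the quasimomentum and quasienergy of finite-gap theory, which are known to generate averaged densities and fluxes [13,14]. Dirichlet integrals of the quasimomentum have been used to express the conserved intensity [15,16], whereas Eq. (9) concerns a quantity that is not conserved. Confinement of the spectrum near the axes is studied in Ref. [17], and the operator used for Eq. (16) is of the type used in Ref. [18]. Screening by many small holes is classical [19], and the cell counting in Lemma 6 is a quantitative Sard argument in the spirit of Ref. [20].

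Our theorems do not cover everything seen in the simulations of Ref. [1]. For IC1, we prove decay for the average of $H_1^s$, but not for the average of $|H_1^s|$. The particular choice $\varepsilon\propto A^{-1/2}$ made there keeps the root-mean-square noise fixed, and lies just outside the range in which $r\to0$. For IC2, Eq. (3) proves the decay of exactly the two ratios measured in Ref. [1], but at a slower rate than the observed $A^{-3}$ and $A^{-4}$. The signed average in Eq. (2), on the other hand, decays faster than the $A^{-3}$ reported for the coupling energy.

Finally, we let $T\to\infty$ before $A\to\infty$. The sum rule gives no information on how long an observer must average, and estimating this time uniformly in the period remains open.

**References**

[1] K. P. Leisman, D. Zhou, J. W. Banks, G. Kovačič, and D. Cai, *Improved effective linearization of nonlinear Schrödinger waves by increasing nonlinearity*, arXiv preprint (2019).

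[2] D. S. Agafontsev and V. E. Zakharov, Nonlinearity **28**, 2791 (2015).

[3] A. Gelash, D. Agafontsev, V. Zakharov, G. El, S. Randoux, and P. Suret, Phys. Rev. Lett. **123**, 234102 (2019).

[4] T. Congy, G. A. El, G. Roberti, A. Tovbis, S. Randoux, and P. Suret, Phys. Rev. Lett. **132**, 207201 (2024); arXiv:2307.08884.

[5] T. Congy and G. A. El, arXiv:2605.06306.

[6] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[7] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987), Part I, Chap. I.

[8] V. Maz'ya, *Sobolev Spaces*, 2nd ed. (Springer, 2011).

[9] R. Koch, J.-S. Caux, and A. Bastianello, J. Phys. A **55**, 134001 (2022).

[10] G. El and A. Tovbis, Phys. Rev. E **101**, 052207 (2020).

[11] P. G. Grinevich and P. M. Santini, Russian Math. Surveys **74**, 211 (2019).

[12] A. Deya, arXiv:2612.12903.

[13] H. Flaschka, M. G. Forest, and D. W. McLaughlin, Commun. Pure Appl. Math. **33**, 739 (1980).

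[14] A. Tovbis and F. Wang, J. Phys. A **55**, 424006 (2022).

[15] P. Kargaev and E. Korotyaev, Commun. Math. Phys. **169**, 597 (1995).

[16] M. Bertola and A. Tovbis, arXiv:2412.19373.

[17] G. Biondini, J. Oregero, and A. Tovbis, J. Spectr. Theory **12**, 939 (2022).

[18] R. Killip, M. Vişan, and X. Zhang, Geom. Funct. Anal. **28**, 1062 (2018).

[19] J. Rauch and M. Taylor, J. Funct. Anal. **18**, 27 (1975).

[20] Y. Yomdin, Math. Ann. **264**, 495 (1983).
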